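\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbf R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\xmax}{\xi_{\max}}
\newcommand{\xmin}{\xi_{\min}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Sharp global well-posedness of the Kawahara equation,\\
and global rough solutions of the modified Kawahara equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We prove that the Kawahara equation is globally well-posed in $H^s(\R)$ for all $s\ge-2$. The range is optimal, since the solution map is known to be discontinuous for $s<-2$. Global well-posedness was previously known for $s\ge-\frac{38}{21}$. We also prove that the modified Kawahara equation is globally well-posed for all $s\ge-\frac14$, which improves the range $s>-\frac3{22}$. For the Kawahara equation we remove by a normal form the interactions above a frequency threshold much higher than that of the $I$-method. The remaining dynamics can be treated in the usual Bourgain spaces, where a quadrilinear estimate gives an almost conservation law.

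\vspace{.15in}\noindent{\bf AMS (MOS) Numbers:} 35Q53, 35B30, 35B45

\vspace{.1in}\noindent{\bf Keywords:} global well-posedness, Kawahara equation, modified Kawahara equation, $I$-method, normal form

\section{Introduction}

We study rough real-valued solutions, for all time, of the initial-value problems (IVP) for the Kawahara equation
\begin{equation}\label{kawa}
\left\{\begin{array}{l}
u_t+uu_x+\alpha u_{xxx}+\beta u_{xxxxx}=0,\quad x,t\in\R,\\
u(x,0)=u_0(x),
\end{array}\right.
\end{equation}
and the modified Kawahara equation
\begin{equation}\label{mkawa}
\left\{\begin{array}{l}
u_t+u^2u_x+\alpha u_{xxx}+\beta u_{xxxxx}=0,\quad x,t\in\R,\\
u(x,0)=u_0(x).
\end{array}\right.
\end{equation}
Here $\alpha,\beta\in\R$ and $\beta\ne0$. These are models for long waves in regimes where fifth-order dispersion cannot be neglected \cite{Ka}. The $L^2$ norm and the Hamiltonian control the $H^2$ norm, so by the classical energy method data in $H^\infty=\bigcap_kH^k$ have unique solutions in $C(\R;H^\infty)$ (see also \cite{Po}). We call these \emph{smooth solutions}.

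\vspace{.1in}
Local well-posedness of \eqref{kawa} in $H^s(\R)$ was proved for $s>-1$ by Cui, Deng and Tao \cite{CDT}, for $s\ge-\frac75$ by Wang, Cui and Deng \cite{WCD}, and for $s>-\frac74$ by Chen, Li, Miao and Wu \cite{CLMW}. Chen and Guo \cite{CG} reached $s=-\frac74$. Below this index the bilinear estimate in Bourgain spaces is false. Kato \cite{K11} modified these spaces in the manner of Bejenaru and Tao \cite{BT} and obtained local well-posedness for $s\ge-2$. He also showed that the solution map is discontinuous at the origin when $s<-2$, and Okamoto \cite{Ok} proved norm inflation in that range.

The global theory in negative Sobolev spaces rests on the $I$-method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. Yan and Li \cite{YL10} treated $s>-\frac{63}{58}$, Chen and Guo \cite{CG} treated $s\ge-\frac74$, and Kato \cite{K13} treated $s\ge-\frac{38}{21}$. For \eqref{mkawa}, local well-posedness for $s\ge-\frac14$ was proved in \cite{CLMW}, and global well-posedness for $s>-\frac3{22}$ by Yan, Li and Yang \cite{YLY}. A weak form of ill-posedness holds for $s<-\frac14$ \cite{YL12}. To our knowledge these are the best results to date; see the survey in \cite{Kw}.

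\vspace{.1in}
We close the gap between the local and the global theory for both equations.

\begin{thm}\label{major}
Let $-2\le s\le-1$. The solution map of \eqref{kawa} extends uniquely from $H^\infty$ to a map $H^s(\R)\to C(\R;H^s(\R))$ which, for every $T>0$, is Lipschitz from bounded subsets of $H^s$ into $C([-T,T];H^s)$. For $u_0\in H^s$ the corresponding $u$ lies in $L^2_{\rm loc}(\R^2)$ and solves \eqref{kawa} in the sense of distributions. Moreover,
\[
\|u(t)\|_{H^s}\le C(1+|t|)^\gamma\qquad\text{for every }\gamma>\frac{7|s|}{49-24|s|},
\]
where $C$ depends only on $\alpha,\beta,s,\gamma$ and $\|u_0\|_{H^s}$.
\end{thm}

\begin{thm}\label{major2}
Let $-\frac14\le s<0$. The conclusions of Theorem \ref{major} hold for \eqref{mkawa}, with $u\in L^6_{\rm loc}(\R^2)$ and any $\gamma>3|s|/(9-16|s|)$.
\end{thm}

The local solutions of \cite{K11} and \cite{CLMW} are limits of smooth solutions. They therefore agree with the solutions above, and so extend to all time. Larger $s$ is covered by \cite{CG,YLY}, and $s<-2$ is excluded by \cite{K11,Ok}. This gives the following statement.

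\begin{cor}
The IVP \eqref{kawa} is globally well-posed in $H^s(\R)$ if and only if $s\ge-2$. The IVP \eqref{mkawa} is globally well-posed in $H^s(\R)$ for every $s\ge-\frac14$.
\end{cor}

We do not claim that the growth exponents are optimal. Nor do we decide whether \eqref{mkawa} has a merely continuous flow for some $s<-\frac14$.

\vspace{.1in}
The difficulty in Theorem \ref{major} is explained in \cite{K13}. The modified spaces which give the bilinear estimate near $s=-2$ have too little smoothing for the almost conservation law. We avoid them by using two frequency thresholds. Take $s=-2$ and let $N$ be the threshold of the $I$-method. After rescaling one has to control about $N^{20/3}$ unit time steps. The interaction that breaks the bilinear estimate has size $N^{-4}K^{1/2}$ at frequency $K$, so it is harmless for $K\ll N^8$. Above the frequency $M=N^7$ we remove all interactions with comparable inputs by a normal form, in the sense of Shatah \cite{Sh}. The new unknown solves the equation truncated at frequency $M$ up to an error of order $N^{-7+}$. For the truncated equation, the energy with the cubic correction of \cite{CKSTT,CG} changes by $O(N^{-7+})$ in unit time. Since $7>\frac{20}3$, this is enough.

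Section 2 contains the linear estimates and states the nonlinear ones. Section 3 gives estimates on dyadic blocks, which are used in Section 4 to prove the nonlinear estimates. Theorems \ref{major} and \ref{major2} are proved in Sections 5 and 6.

\section{Linear and bilinear estimates for the Kawahara equation}

We first rescale. Let $\ell\ge1$ be so large that $a=-\alpha/(\beta\ell^2)$ satisfies $|a|\le1$, and put
\[
p(\xi)=\xi^5+a\xi^3,\qquad D=-i\partial_x,\qquad W(t)=e^{itp(D)}.
\]
If $u$ solves \eqref{kawa}, then $u_\ell(x,t)=(2\beta)^{-1}\ell^{-4}u(x/\ell,-t/(\beta\ell^5))$ solves
\begin{equation}\label{K}
u_t=ip(D)u+\partial_x(u^2).
\end{equation}
If $u$ solves \eqref{mkawa}, then $u_\ell(x,t)=(3|\beta|)^{-1/2}\ell^{-2}u(x/\ell,-t/(\beta\ell^5))$ solves
\begin{equation}\label{mK}
u_t=ip(D)u\pm\partial_x(u^3).
\end{equation}
Both equations are invariant under $(x,t)\mapsto(-x,-t)$, so we consider only $t\ge0$.

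The Fourier transform is normalized by $\wh{fg}=\wh f*\wh g$, and $\la\xi\ra=1+|\xi|$. Let $\sigma=-s\in(0,2]$, let $N$ be large, and define
\[
m(\xi)=\min\{1,(N/|\xi|)^\sigma\},\qquad \|f\|_m=\|m\wh f\|_{L^2}.
\]
Since $\sigma\le2$, we have
\begin{equation}\label{m1}
\frac1{m(\xi)}\le1+\frac{\xi^2}{N^2},\qquad
\frac{m(\eta)}{m(\xi)^2}\le\frac{\xi^4}{N^2\max(|\eta|,N)^2}\quad\text{if }|\xi|\ge\max(|\eta|,N).
\end{equation}
When $\sigma\ge1$ we also have
\begin{equation}\label{m2}
|\xi|m(\xi)\le N,\qquad \|m\|_{L^2}\lesssim N^{1/2}.
\end{equation}
Write $\lambda=\tau-p(\xi)$. The Bourgain spaces \cite{Bo} are given by
\[
\|f\|_{X^c}=\|\la\lambda\ra^c\wh f(\xi,\tau)\|_{L^2},\qquad \|f\|_{X^c_m}=\|m(D)f\|_{X^c}.
\]
We fix a small $\ve>0$ and set $b=\frac12+\ve$ and $b'=\frac12-\ve$. The symbol $K^{c+}$ means $K^{c+C\ve}$ with an absolute constant $C$, and $K^+=K^{0+}$. Implicit constants may depend on $\ve$ and $\sigma$, but not on $N$ or $a$. Finally, $\psi\in C_0^\infty(\R)$ equals $1$ on $[0,1]$, and
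\[
\mathcal L(u_0,F)(t)=\psi(t)\Big(W(t)u_0+\int_0^tW(t-t')F(t')\,dt'\Big).
\]

\begin{prop}\label{lin}
\begin{itemize}
\item[(i)] $\|\mathcal L(u_0,F)\|_{X^b_m}\lesssim\|u_0\|_m+\|F\|_{X_m^{-b'}}$.
\item[(ii)] $X^c\subset L^q_tL^2_x$ if $2\le q\le\infty$ and $c>\frac12-\frac1q$. Also $X^b\subset C_tL^2_x$.
\item[(iii)] Multiplication by the indicator of a time interval is bounded on $X^{\pm b'}$, uniformly in the interval.
\item[(iv)] If $\wh f$ is supported in $\la\xi\ra\sim K$, then $\|f\|_{L^6_{x,t}}\lesssim K^{-1/2+}\|f\|_{X^{b'}}$.
\item[(v)] $\|f\|_{L^\infty_xL^2_t(\R\times[0,1])}\lesssim\|f\|_{X^b_m}$.
\end{itemize}
\end{prop}

\begin{proof}
Parts (i)--(iii) are standard; see \cite[Section 2.6]{Tao06}. Parts (iv) and (v) are forms of the Strichartz and smoothing estimates of \cite{KPV91}.

For large $K$ we have $|p''|\sim K^3$ on $|\xi|\sim K$. Van der Corput's lemma and the $TT^*$ argument give $\|W(t)u_0\|_{L^6}\lesssim K^{-1/2}\|u_0\|_{L^2}$, hence $\|f\|_{L^6}\lesssim K^{-1/2}\|f\|_{X^b}$. Bernstein's inequality and (ii) give $\|f\|_{L^6}\lesssim K^{1/3}\|f\|_{X^{2/5}}$, which settles bounded $K$. Interpolating the two bounds proves (iv).

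For $|\xi|\ge1$ we have $p'(\xi)\ge2\xi^4$. The substitution $\tau=p(\xi)$ and Plancherel's theorem bound the $L^\infty_xL^2_t$ norm of this part of $W(t)u_0$ by $\|u_0\|_{H^{-2}}\lesssim\|u_0\|_m$. Low frequencies are handled by Bernstein's inequality. Since $b>\frac12$, (v) follows.
\end{proof}

For a tuple of frequencies with sum zero, $\xmax$ and $\xmin$ denote the largest and smallest of their absolute values. A pair $(\xi_1,\xi_2)$ is completed to a triple by $\xi_3=-\xi_1-\xi_2$. Then
\begin{equation}\label{res}
p(\xi_1)+p(\xi_2)+p(\xi_3)=\xi_1\xi_2\xi_3\,Q,\qquad Q=Q(\xi_1,\xi_2)=\tfrac52(\xi_1^2+\xi_2^2+\xi_3^2)+3a,
\end{equation}
and $Q\sim\xmax^2$ when $\xmax\ge2$. For $S\subset\R^2$, we write $(fg)_S$ for the product $fg$ with the frequencies $(\xi_1,\xi_2)$ of $f$ and $g$ restricted to $S$.

For the rest of this section, and in Sections 4 and 5, we assume $1\le\sigma\le2$. Put $M=N^7$ and split $\R^2$ into
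\begin{align*}
S_0&=\{\xmax\le M\},\\
S_1&=\{\xmax>M,\ \min(|\xi_1|,|\xi_2|)<\xmax/8\},\\
S_2&=\{\xmax>M,\ \min(|\xi_1|,|\xi_2|)\ge\xmax/8\}.
\end{align*}
The normal form is the symmetric bilinear operator
\[
\wh{B(f,g)}(\xi)=\int_{\xi_1+\xi_2=\xi}q(\xi_1,\xi_2)\wh f(\xi_1)\wh g(\xi_2),\qquad q=-\frac{1_{S_2}}{\xi_1\xi_2Q}.
\]
It maps real functions to real functions. By \eqref{res},
\begin{equation}\label{nf}
(\partial_t-ip(D))B(y,y)=\partial_x(y^2)_{S_2}+2B\big(y,(\partial_t-ip(D))y\big).
\end{equation}
On $S_2$ we have
\begin{equation}\label{q}
|q|\lesssim\xmax^{-4}\lesssim N^{-4}m(\xi_1)m(\xi_2).
\end{equation}
By Cauchy--Schwarz, $\|\wh{B(f,g)}\|_{L^\infty}\lesssim N^{-4}\|f\|_m\|g\|_m$. Therefore
\begin{equation}\label{Bfix}
\|B(f,g)\|_{H^{-1}}\lesssim N^{-4}\|f\|_m\|g\|_m,\qquad \|B(f,g)\|_m\lesssim N^{-7/2}\|f\|_m\|g\|_m.
\end{equation}
For $k\ge-1$ we have $\la\xi\ra^{k+1}|q|\lesssim_k|\xi_1|^k|\xi_2|^{-3}$, so Young's inequality gives
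\begin{equation}\label{Bsm}
\|B(f,g)\|_{H^{k+1}}\lesssim_k\|f\|_{H^k}\|g\|_m.
\end{equation}

Let $P$ be the Fourier projection onto $|\xi|>M/8$. The following space-time estimates are proved in Section 4.

\begin{prop}\label{nonl}
Let $f,g,f_j,g_j$ have norm at most $1$ in $X^b_m$, and put $w_j=B(f_j,g_j)$ for $j=1,2$. Then
\begin{align}
\|\partial_x(fg)_{S_0}\|_{X_m^{-b'}}&\lesssim1,\label{e1}\\
\|P\partial_x(fg)_{S_0}\|_{X_m^{-b'}}&\lesssim N^{-15/4+},\label{e2}\\
\|\partial_x(fg)_{S_1}\|_{X_m^{-b'}}&\lesssim N^{-7+},\label{e3}\\
\|w_1\|_{L^2_{x,t}}+\|\partial_x(fw_1)\|_{X_m^{-b'}}+\|\partial_x(w_1w_2)\|_{X_m^{-b'}}&\lesssim N^{-7},\label{e4}\\
\|B(f,F)\|_{X_m^{-b'}}&\lesssim N^{-7/2}\|PF\|_{X_m^{-b'}}.\label{e5}
\end{align}
\end{prop}

\section{Estimates on dyadic blocks}

The estimates of this section do not involve $m$. Our norms depend only on the modulus of the Fourier transform, so here and in Section 4 we may assume that all Fourier transforms are nonnegative. Enlarging a region of integration then increases the quantity to be estimated. The first lemma is of the type studied in \cite{Tao01,CLMW}. We prove the form that we need.

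\begin{lemma}\label{bil}
Let $S\subset\R^2$ be measurable.
\begin{itemize}
\item[(A)] If $\xmin\lesssim\mu$ on $S$, and $c_1,c_2\ge0$ satisfy $c_1+c_2>\frac12$, then
\[\|(fg)_S\|_{L^2}\lesssim\mu^{1/2}\|f\|_{X^{c_1}}\|g\|_{X^{c_2}}.\]
\item[(B)] If $\max(\la\xi_1\ra,\la\xi_2\ra)\sim K$ and $\big||\xi_1|-|\xi_2|\big|\gtrsim\delta$ on $S$, then
\[\|(fg)_S\|_{L^2}\lesssim K^+(K^3\delta)^{-1/2}\|f\|_{X^{b'}}\|g\|_{X^{b'}}.\]
If $\wh f$ and $\wh g$ are supported in $\la\lambda\ra\sim L_1$ and $\la\lambda\ra\sim L_2$, then also
\begin{equation}\label{block}
\|(fg)_S\|_{L^2}\lesssim(L_1L_2)^{1/2}(K^3\delta)^{-1/2}\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
\item[(C)] If $\max(\la\xi_1\ra,\la\xi_2\ra)\sim K$ on $S$, then
\[\|(fg)_S\|_{L^2}\lesssim K^{-3/4}\|f\|_{X^{b'}}\|g\|_{X^{b'}}.\]
\end{itemize}
\end{lemma}

\begin{proof}
Under the hypothesis of (A), Bernstein's inequality applied to $f$, $g$ or $fg$ gives
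\[
\|(fg)_S\|_{L^2}\lesssim\mu^{1/2}\|f\|_{L^{q_1}_tL^2_x}\|g\|_{L^{q_2}_tL^2_x},\qquad \tfrac1{q_1}+\tfrac1{q_2}=\tfrac12.
\]
Proposition \ref{lin}(ii) now gives (A). For functions with modulations $L_1\le L_2$, taking $q_1=\infty$ gives
\begin{equation}\label{blockA}
\|(fg)_S\|_{L^2}\lesssim(L_1\mu)^{1/2}\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}

In (B) and (C) we may assume $\delta\lesssim K$. We may also assume $\max(|\xi_1|,|\xi_2|)\ge1$, since (A) and \eqref{blockA} cover the rest. Decompose dyadically in the modulations, with $L_1\le L_2$ by symmetry. By Cauchy--Schwarz,
\begin{equation}\label{CS}
\|(fg)_S\|_{L^2}\lesssim L_1^{1/2}\sup_{\xi,\tau}|E_{\xi,\tau}|^{1/2}\,\|f\|_{L^2}\|g\|_{L^2},
\end{equation}
where $E_{\xi,\tau}$ is the set of $\xi_1$ with $(\xi_1,\xi-\xi_1)\in S$ and $p(\xi_1)+p(\xi-\xi_1)=\tau+O(L_2)$. The polynomial $p(\xi_1)+p(\xi-\xi_1)$ has boundedly many intervals of monotonicity. With $\xi_2=\xi-\xi_1$, its derivative has modulus
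\[
|\xi_1^2-\xi_2^2|\,(5\xi_1^2+5\xi_2^2+3a)\gtrsim K^3\big||\xi_1|-|\xi_2|\big|.
\]
Hence $|E_{\xi,\tau}|\lesssim L_2/(K^3\delta)$ in case (B), which proves \eqref{block}. A geometric mean of \eqref{block} and of \eqref{blockA} with $\mu=K$ gives the constant
\[
L_1^{1/2}L_2^{1/2-4\ve}(K^3\delta)^{-1/2}(K^4\delta)^{4\ve}\lesssim(L_1L_2)^{1/2-2\ve}(K^3\delta)^{-1/2}K^{20\ve}.
\]
This is summable against $(L_1L_2)^{-b'}$, and (B) follows.

For (C), take $\delta=(L_2/K^3)^{1/2}$. Use \eqref{blockA} where $|\xi_1+\xi_2|\le\delta$, use \eqref{CS} with $|E_{\xi,\tau}|\le\delta$ where $|\xi_1-\xi_2|\le\delta$, and use \eqref{block} elsewhere. The resulting constant is $L_1^{1/2}L_2^{1/4}K^{-3/4}\le(L_1L_2)^{3/8}K^{-3/4}$, which is again summable.
\end{proof}

The output of the normal form will be measured in $L^2_{x,t}$ with the weight
\[
\rho(\xi)=\max\{|\xi|^{-1/5},|\xi|^{3/10}\}.
\]

\begin{lemma}\label{weight}
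If $\max(|\xi_1|,|\xi_2|)\sim K\ge1$ on $S$, then
\begin{align*}
\|\rho(D)(fg)_S\|_{L^2}&\lesssim K^{-9/20+}\|f\|_{X^{b'}}\|g\|_{X^{b'}},\\
\|\rho(D)^{-1}(fg)_S\|_{L^2}&\lesssim K^{-21/20+}\|f\|_{X^{b'}}\|g\|_{X^{b'}}.
\end{align*}
\end{lemma}

\begin{proof}
Localize to $|\xi_1+\xi_2|\sim\mu$, with $\mu$ dyadic. If $\mu\sim K$, then $\rho\sim K^{3/10}$ and (C) applies. If $\mu\ll K$, then $\big||\xi_1|-|\xi_2|\big|\sim\mu$. With $\nu=\mu K^{3/2}$, parts (A) and (B) give the constant $K^{-3/4+}\min(\nu^{1/2},\nu^{-1/2})$ for the unweighted product. Since
\[
\rho(\mu)\le K^{3/10}\max(1,\nu^{-1/5}),\qquad \rho(\mu)^{-1}\le K^{-3/10}\nu^{1/5},
\]
both sums over $\nu$ converge.
\end{proof}

Let $\Gamma_k$ be the set of $(\xi_j,\tau_j)_{j=1}^k$ with $\sum\xi_j=\sum\tau_j=0$, and write $\lambda_j=\tau_j-p(\xi_j)$. For $K\ge4$ and $\mu\ge K^{-4}$ dyadic, let $\Omega_{K,\mu}\subset\Gamma_3$ be the block $K\le\xmax<2K$, $\mu/2<\xmin\le\mu$. When $\mu=K^{-4}$ we drop the lower bound on $\xmin$. For each $K$ there are $O(\log K)$ nonempty blocks.

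\begin{lemma}\label{three}
Let $\|f_j\|_{X^{b'}}\le1$. The integral of $\wh f_1\wh f_2\wh f_3$ over the part of $\Omega_{K,\mu}$ where $\xmin<\xmax/8$ is
\[
\lesssim K^+\min(K^{-2},K^{-7/2}\mu^{-1}).
\]
The integral over the remaining part is $\lesssim K^{-13/4+}$.
\end{lemma}

\begin{proof}
For $\mu=K^{-4}$ the claim follows from (A). Otherwise \eqref{res} shows that $\la\lambda_j\ra\gtrsim K^4\mu$ for some $j$. We put this function in $L^2$, which gains $(K^4\mu)^{-b'}\lesssim K^+(K^4\mu)^{-1/2}$. We estimate the product of the other two by Lemma \ref{bil}.

Part (A) always gives $\mu^{1/2}$, hence the bound $K^{-2+}$. Suppose $\xmin<\xmax/8$. Then (B) applies with $\delta=\mu$ to the two high frequencies, and with $\delta=K$ to a high and a low one. In either case we obtain at most $K^+(K^4\mu)^{-1/2}(K^3\mu)^{-1/2}=K^{-7/2+}\mu^{-1}$. If $\xmin\ge\xmax/8$, then (C) gives $K^{-5/2-3/4+}$.
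\end{proof}

The last lemma is the source of both almost conservation laws.

\begin{lemma}\label{four}
For large $K$,
\[
\int_{\Gamma_4\cap\{\xmax\sim K\}}\frac{\xmax-\xmin}{K}\prod_{j=1}^4|\wh f_j|\lesssim K^{-4+}\prod_{j=1}^4\|f_j\|_{X^{b'}}.
\]
\end{lemma}

\begin{proof}
By symmetry, and after discarding a null set, assume that $|\xi_1|>|\xi_2|>|\xi_3|>|\xi_4|>0$ and $\xi_1>0$. Then $\sum\xi_j=0$ forces $\xi_2<0$, $\xi_3<0$ and $|\xi_2|\ge\xi_1/3$. Except in the last case below, we apply Cauchy--Schwarz and estimate the products $f_1f_3$ and $f_2f_4$ in $L^2$. Each of them contains a frequency of size $K$.

Suppose $\xi_4>0$. Then
\[
d:=|\xi_1|-|\xi_3|=|\xi_2|-|\xi_4|\ge\tfrac12(\xmax-\xmin).
\]
Where $d\le K^{-3/2}$, two applications of (C) give $K^{-5/2}K^{-3/2}$. Where $d\sim\delta\ge K^{-3/2}$, two applications of (B) give $(\delta/K)K^+(K^3\delta)^{-1}=K^{-4+}$. There are $O(\log K)$ such dyadic $\delta$.

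Suppose $\xi_4<0$, so that $\xi_1=|\xi_2|+|\xi_3|+|\xi_4|$ and $|\xi_1|-|\xi_3|\gtrsim K$. If $|\xi_4|\le|\xi_2|/2$, then (B) applies to both products with $\delta=K$. Otherwise all four frequencies are comparable to $K$, and
\[
\sum_jp(\xi_j)=p(|\xi_2|+|\xi_3|+|\xi_4|)-p(|\xi_2|)-p(|\xi_3|)-p(|\xi_4|)\gtrsim K^5.
\]
Thus $|\lambda_j|\gtrsim K^5$ for some $j$. Put that function in $L^2$ and the other three in $L^6$. By Proposition \ref{lin}(iv) we get $K^{-5b'}K^{-3/2+}=K^{-4+}$.
\end{proof}

\section{Proof of Proposition \ref{nonl}}

In each duality argument below, $(\xi_3,\tau_3)$ is the variable of the test function. After the weights $m$ are absorbed into the multiplier, this function has norm $1$ in $X^{b'}$.

\begin{proof}[Proof of \eqref{e1}, \eqref{e2} and \eqref{e3}]
The multiplier is
\[
\omega=\frac{|\xi_3|m(\xi_3)}{m(\xi_1)m(\xi_2)}.
\]
The region $\xmax<4$ contributes $O(1)$ by Lemma \ref{bil}(A), and it occurs only in \eqref{e1}. On $\Omega_{K,\mu}$ we use \eqref{m1} and Lemma \ref{three}. There are three cases.

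(i) One input is low: $\min(|\xi_1|,|\xi_2|)<\xmax/8$. Then $\omega\lesssim K(1+\mu^2/N^2)$, and the contribution is
\[
\lesssim K^+(K^{-1}+N^{-2}K^{-5/2}\mu)\lesssim K^{-1+}.
\]

(ii) All frequencies are comparable: $\xmin\ge\xmax/8$. Then $\omega\lesssim K(1+K^2/N^2)$, and the contribution is
\[
\lesssim K^{-9/4+}+N^{-2}K^{-1/4+}.
\]

(iii) The output is low: $|\xi_3|<\xmax/8$. Then $\omega\lesssim\mu(1+K^4/N^4)$, and the contribution is
\[
\lesssim K^{-7/2+}+N^{-4}K^{1/2+}.
\]

The sum over $\mu$ costs a factor $\log K$. Summing over $K\le M=N^7$ gives \eqref{e1}. In \eqref{e2} only (i) and (ii) occur, with $K\sim M$, and the total is $O(N^{-7+}+N^{-15/4+})$. In \eqref{e3} only (i) occurs, with $K\gtrsim M$.
\end{proof}

\begin{proof}[Proof of \eqref{e4}]
By \eqref{q} and Lemma \ref{weight},
\begin{equation}\label{w}
\|\rho(D)w_j\|_{L^2}\lesssim N^{-4}\sum_{K\gtrsim M}K^{-9/20+}\lesssim N^{-143/20+}\lesssim N^{-7}.
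\end{equation}
Since $\rho\ge1$, this bounds the first term.

For $\partial_x(fw_1)$, let $\xi_1$ be the frequency of $f$. By \eqref{w} and duality, it suffices to bound from $X^{b'}\times X^{b'}$ to $L^2$ the bilinear operator in $(\xi_1,\xi_3)$ with symbol
\[
\frac{|\xi_3|m(\xi_3)}{m(\xi_1)}\,\rho(\xi_1+\xi_3)^{-1}.
\]
Let $\max(\la\xi_1\ra,\la\xi_3\ra)\sim K$. For bounded $K$ use Lemma \ref{bil}(A), so assume that $K$ is large. If $|\xi_3|\ge|\xi_1|/2$, the first factor is $O(K)$, and Lemma \ref{weight} gives $K^{-1/20+}$. If $|\xi_3|<|\xi_1|/2$, the first factor is $O(K^2)$ by \eqref{m1} and \eqref{m2}, and the second is $O(K^{-3/10})$. Lemma \ref{bil}(B) with $\delta=K$ then gives $K^{-3/10+}$. Both bounds are summable in $K$.

Finally, $\|w_j\|_{L^2_tH^{3/10}}\lesssim N^{-7}$ by \eqref{w}, and $\|w_j\|_{L^\infty_tH^{-1}}\lesssim N^{-4}$ by \eqref{Bfix}. Interpolation with exponents $\frac{25}{26}$ and $\frac1{26}$ yields
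\[
\|w_j\|_{L^{52/25}_tL^4_x}\lesssim\|w_j\|_{L^{52/25}_tH^{1/4}}\lesssim N^{-6}.
\]
For small $\ve$, the dual of Proposition \ref{lin}(ii) gives $L^{26/25}_tL^2_x\subset X^{-b'}$. Hence, by \eqref{m2},
\[
\|\partial_x(w_1w_2)\|_{X^{-b'}_m}\lesssim N\|w_1w_2\|_{L^{26/25}_tL^2_x}\lesssim N^{-11}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{e5}]
We have $B(f,F)=B(f,PF)$. Localize to $|\xi_1|\sim|\xi_2|\sim K\gtrsim M$ and $|\xi_3|\sim\mu\lesssim K$, where now $\mu$ is any dyadic number. By \eqref{m1}, the multiplier satisfies
\begin{equation}\label{mult5}
\frac{|q|\,m(\xi_3)}{m(\xi_1)m(\xi_2)}\lesssim N^{-2}\max(\mu,N)^{-2}.
\end{equation}
There is no decay in $K$, so no factor $K^+$ may be lost. We claim that on this block
\begin{equation}\label{claim}
\int\wh\phi_1\wh\phi_2\wh\phi_3\lesssim\kappa\,\|\phi_1\|_{X^b}\|\phi_2\|_{X^{-b'}}\|\phi_3\|_{X^{b'}},
\end{equation}
with $\kappa=\mu^{1/2}$ where $|\xi_3|<\xmax/8$, and $\kappa=K^{7/4}$ elsewhere.

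Put $\la\lambda_2\ra^{-b'}\wh\phi_2$ in $L^2$. It remains to distribute the factor $\la\lambda_2\ra^{b'}$. If $\la\lambda_2\ra\lesssim\la\lambda_3\ra$, move it onto $\phi_3$ and use (A) with $(c_1,c_2)=(b,0)$. If $\la\lambda_2\ra\lesssim\la\lambda_1\ra$, move it onto $\phi_1$ and use (A) with $(c_1,c_2)=(2\ve,b')$. Both cases give $\mu^{1/2}$.

In the remaining case, \eqref{res} gives $\la\lambda_3\ra\ll\la\lambda_2\ra\sim K^4\mu$. Where $|\xi_3|<\xmax/8$, apply \eqref{block} to $\phi_1\phi_3$ with $\delta=K$. This gives the constant
\[
(K^4\mu)^{b'}K^{-2}\sum_{L_1\ge1}\ \sum_{1\le L_3\lesssim K^4\mu}L_1^{-\ve}L_3^{\ve}\lesssim(K^4\mu)^{1/2}K^{-2}=\mu^{1/2}.
\]
Elsewhere $\mu\sim K$, and (C) gives $K^{5b'-3/4}\le K^{7/4}$. This proves \eqref{claim}.

By \eqref{mult5} and \eqref{claim}, the sum over $\mu$ is at most a constant times
\[
\sum_\mu N^{-2}\max(\mu,N)^{-2}\mu^{1/2}+N^{-2}K^{-1/4}\lesssim N^{-7/2}.
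\]
The sum over $K$ follows from Cauchy--Schwarz, since $f$ and $PF$ are both localized at frequency $K$.
\end{proof}

\section{Almost conservation and global well-posedness of the Kawahara equation}

Let $\Pi$ be the Fourier projection onto $|\xi|\le M$, so that $(z^2)_{S_0}=\Pi\big((\Pi z)^2\big)$. For a symbol $\omega$ write
\[
\Lambda_k(\omega;f)=\int_{\xi_1+\dots+\xi_k=0}\omega\prod_{j=1}^k\wh f(\xi_j).
\]
Put $h(\xi)=\xi m(\xi)^2$ and $m_j=m(\xi_j)$. The function $h$ is odd and Lipschitz, with $|h'|\lesssim m^2$. By \eqref{m2}, $|h|\le N$. Following \cite{CKSTT,CG}, define
\[
E(f)=\|f\|_m^2+\Lambda_3(G_3;\Pi f),\qquad G_3=\frac23\,\frac{h(\xi_1)+h(\xi_2)+h(\xi_3)}{\xi_1\xi_2\xi_3Q}.
\]
We set $G_3=0$ for $\xmax\le N$, where the numerator vanishes.

If $|\xi_3|=\xmin$, the mean value theorem bounds the numerator by $C|\xi_3|m_3^2$. Thus $|G_3|\lesssim N^{-4}m_1m_2m_3^2$. By \eqref{m2}, the trilinear form with symbol $G_3$ has norm $O(N^{-7/2})$ with respect to $\|\cdot\|_m$. Hence, for large $N$ and real $f,g$ with $\|f\|_m,\|g\|_m\le2$,
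\begin{equation}\label{E}
\tfrac12\|f\|_m^2\le E(f)\le2\|f\|_m^2,\qquad|E(f)-E(g)|\lesssim\|f-g\|_m.
\end{equation}

\begin{prop}\label{acl}
If $z\in X^b_m$ is real and solves $z_t=ip(D)z+\partial_x(z^2)_{S_0}$ on $[0,1]$, then
\[
|E(z(1))-E(z(0))|\lesssim N^{-7+}\|z\|_{X^b_m}^4.
\]
\end{prop}

\begin{proof}
The part $(1-\Pi)z$ is a free wave. The part $v=\Pi z$ has bounded frequency support and is $C^1$ in time, so we may differentiate:
\[
\frac d{dt}\|z\|_m^2=-\frac{2i}3\Lambda_3\big(h(\xi_1)+h(\xi_2)+h(\xi_3);v\big).
\]
By \eqref{res}, this cancels the contribution of the linear flow to $\frac d{dt}\Lambda_3(G_3;v)$. Symmetrizing what is left, we obtain
\[
\frac d{dt}E(z)=\frac i3\Lambda_4(G_4;v),\qquad G_4=\sum_{1\le j<k\le4}G(\xi_j,\xi_k)1_{|\xi_j+\xi_k|\le M},
\]
where
\[
G(x,y)=\frac{h(x)+h(y)-h(x+y)}{xy\,Q(x,y)}.
\]
Note that $G(-x,-y)=-G(x,y)$, and that $G(x,y)=0$ if $|x|,|y|\le N/2$. So we may assume that $\xmax\sim K$ with $N\lesssim K\lesssim M$. Write $\delta=\xmax-\xmin$. We claim that
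\begin{equation}\label{G4}
|G_4|\lesssim N^{-7}K^4\,\frac\delta K\,m_1m_2m_3m_4.
\end{equation}

We first show that
\begin{equation}\label{G}
|G(x,y)|\lesssim N^{-3}m(x)m(y).
\end{equation}
Let $|x|\ge|y|$ and $|x|>N/2$. If $|y|\ge|x|/2$, then $|G|\lesssim N|x|^{-4}$. If $|y|<|x|/2$, the numerator is $O(|y|m(y)^2)$, so $|G|\lesssim m(y)^2|x|^{-3}$. In both cases \eqref{G} follows from \eqref{m1}.

Suppose $\delta\ge\xmax/4$, and order $|\xi_1|\ge\dots\ge|\xi_4|$. Then $|G_4|\lesssim N^{-3}m_3m_4$ by \eqref{G}, while $m_1m_2\gtrsim(N/K)^4$. This gives \eqref{G4}.

Suppose $\delta<\xmax/4$. Then all $|\xi_j|\sim K$, and exactly two frequencies are positive. Group the six terms of $G_4$ into three pairs, indexed by complementary sets $\{j,k\}$ and $\{j',k'\}$. The two terms of a pair carry the same cutoff, because $\eta:=\xi_j+\xi_k=-(\xi_{j'}+\xi_{k'})$. Choose the labels so that $\xi_{j'}$ has sign opposite to $\xi_j$, and $\xi_{k'}$ has sign opposite to $\xi_k$. Then $|\xi_j+\xi_{j'}|\le\delta$, and
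\[
G(\xi_j,\xi_k)+G(\xi_{j'},\xi_{k'})=g(\xi_j)-g(-\xi_{j'}),\qquad g(x)=G(x,\eta-x).
\]
For $x$ between $\xi_j$ and $-\xi_{j'}$ we have $|x|\sim|\eta-x|\sim K$. There the numerator of $g$ is $O(N)$, and its derivative is $O(N/K)$ since $\eta$ is fixed. The denominator has size $K^4$ and derivative $O(K^3)$. Hence $|G_4|\lesssim NK^{-5}\delta$. As $m_1m_2m_3m_4\gtrsim(N/K)^8$, this is \eqref{G4}.

Now integrate in time and apply Lemma \ref{four} with $f_j=1_{[0,1]}m(D)v$, using Proposition \ref{lin}(iii). We get
\[
|E(z(1))-E(z(0))|\lesssim N^{-7}\sum_{N\lesssim K\lesssim M}K^+\,\|z\|_{X^b_m}^4\lesssim N^{-7+}\|z\|^4_{X^b_m}.\qedhere
\]
\end{proof}

We return to the full equation. By \eqref{Bfix} and the contraction principle, for large $N$ every real $u$ with $\|u\|_m<1$ has a unique representation
\begin{equation}\label{uy}
u=y+B(y,y),\qquad\|y\|_m\le2.
\end{equation}
The map $u\mapsto y$ is $C^1$, and it changes distances by at most a factor $2$. Define $\mathcal E(u)=E(y)$. By \eqref{E},
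\begin{equation}\label{cE}
\tfrac18\|u\|_m^2\le\mathcal E(u)\le8\|u\|_m^2.
\end{equation}

\begin{prop}\label{step}
There is $r>0$ such that the following holds for all large $N$. If $u$ is a smooth solution of \eqref{K} with $\|u(0)\|_m\le r$, then $\|u(t)\|_m<1$ on $[0,1]$ and
\begin{equation}\label{inc}
|\mathcal E(u(1))-\mathcal E(u(0))|\lesssim N^{-7+}.
\end{equation}
For two such solutions $u,\tilde u$ and any interval $J$ of length one,
\begin{equation}\label{lip}
\sup_{0\le t\le1}\|u(t)-\tilde u(t)\|_m+\|u-\tilde u\|_{L^2(J\times[0,1])}\lesssim\|u(0)-\tilde u(0)\|_m.
\end{equation}
\end{prop}

\begin{proof}
\emph{The equation for $y$.} Let $T\le1$ be such that $\|u(t)\|_m<1$ on $[0,T]$, and define $y(t)$ by \eqref{uy}. Then $y$ is $C^1$ in time for the norm $\|\cdot\|_m$. Using \eqref{Bfix} and then \eqref{Bsm} repeatedly in $y=u-B(y,y)$, we find $y\in C([0,T];H^\infty)$. So $F=y_t-ip(D)y$ is continuous for $\|\cdot\|_m$. With $w=B(y,y)$, identity \eqref{nf} turns \eqref{K} into
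\begin{equation}\label{eqy}
\begin{gathered}
F=\partial_x(y^2)_{S_0}+\mathcal R(y,F),\\
\mathcal R(y,F)=\partial_x(y^2)_{S_1}+\partial_x(2yw+w^2)-2B(y,F).
\end{gathered}
\end{equation}

\emph{A priori and difference bounds.} Put $F_T=1_{[0,T]}F$ and $y_T=\mathcal L(y(0),F_T)$, and let $A(T)=\|F_T\|_{X^{-b'}_m}$. Then $y_T=y$ on $[0,T]$, and $\|y_T\|_{X^b_m}\lesssim r+A(T)$. All operators in \eqref{eqy} act at fixed time, so
\begin{equation}\label{FT}
F_T=1_{[0,T]}\big(\partial_x(y_T^2)_{S_0}+\mathcal R(y_T,F_T)\big).
\end{equation}
Propositions \ref{lin}(iii) and \ref{nonl} give
\[
A(T)\lesssim(r+A(T))^2+(r+A(T))^4.
\]
The function $A$ is continuous and $A(0)=0$, because $m(D)F\in L^2_{x,t}$ on $[0,T]$. For small $r$ it follows that $A(T)\lesssim r^2$, and so $\|u(t)\|_m\lesssim r$ on $[0,T]$. By continuity we may take $T=1$. From now on we write $y,F$ for $y_1,F_1$.

Subtracting the equations \eqref{FT} for two solutions and using multilinearity, we get
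\[
\|F-\tilde F\|_{X_m^{-b'}}\lesssim r\big(\|y(0)-\tilde y(0)\|_m+\|F-\tilde F\|_{X_m^{-b'}}\big).
\]
Hence $\|y-\tilde y\|_{X^b_m}\lesssim\|u(0)-\tilde u(0)\|_m$. Now \eqref{lip} follows from Proposition \ref{lin}(ii),(v), from \eqref{Bfix}, and from the $L^2$ bound in \eqref{e4}.

\emph{The remainder.} Let $R=1_{[0,1]}\mathcal R(y,F)$. By \eqref{FT} and \eqref{e2},
\[
\|PF\|_{X^{-b'}_m}\lesssim N^{-15/4+}+\|R\|_{X^{-b'}_m}.
\]
Therefore \eqref{e3}, \eqref{e4} and \eqref{e5} give
\[
\|R\|_{X^{-b'}_m}\lesssim N^{-7+}+N^{-7/2}\big(N^{-15/4+}+\|R\|_{X^{-b'}_m}\big).
\]
Since $\frac72+\frac{15}4>7$, we conclude that $\|R\|_{X^{-b'}_m}\lesssim N^{-7+}$.

\emph{Comparison with the truncated flow.} By \eqref{e1} and the contraction principle, the equation
\[
z=\mathcal L\big(y(0),1_{[0,1]}\partial_x(z^2)_{S_0}\big)
\]
has a real solution with $\|z\|_{X^b_m}\lesssim r$. Subtracting it from the equation for $y$ gives
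\[
\|y-z\|_{X^b_m}\lesssim r\|y-z\|_{X^b_m}+\|R\|_{X^{-b'}_m}.
\]
Thus $\|y(1)-z(1)\|_m\lesssim N^{-7+}$, while $y(0)=z(0)$. Proposition \ref{acl} and \eqref{E} now yield \eqref{inc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{major}]
Let $T,R_0\ge1$, and let $u$ be a smooth solution of \eqref{kawa} with $\|u_0\|_{H^s}\le R_0$. In this proof constants may also depend on $\alpha$ and $\beta$. Since
\[
\la\eta\ra^{-\sigma}\le m(\eta/\ell)\lesssim(N\ell)^\sigma\la\eta\ra^{-\sigma},
\]
we have, at corresponding times,
\begin{equation}\label{scale}
\ell^{-7/2}\|u\|_{H^s}\lesssim\|u_\ell\|_m\lesssim\ell^{-7/2}(N\ell)^\sigma\|u\|_{H^s}.
\end{equation}
Take $\ell=C_1(R_0N^\sigma)^{2/(7-2\sigma)}$, with $C_1$ so large that $|a|\le1$ and $\|u_\ell(0)\|_m\le r/16$.

By \eqref{cE}, $\mathcal E(u_\ell(0))\le r^2/32$. Also $\|u_\ell(n)\|_m\le r$ as long as $\mathcal E(u_\ell(n))\le r^2/8$. Proposition \ref{step} can therefore be applied on $cN^{7-C\ve}$ consecutive unit intervals. These cover the rescaled time $|\beta|\ell^5T$ provided that
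\[
N^{\,7-\frac{10\sigma}{7-2\sigma}-C\ve}\ge C(R_0)\,T.
\]
For $\sigma\le2$,
\[
7-\frac{10\sigma}{7-2\sigma}=\frac{49-24\sigma}{7-2\sigma}\ge\frac13.
\]
So for small $\ve$ we may take $N=C(R_0)T^{\frac{7-2\sigma}{49-24\sigma}+}$. By \eqref{scale} and time reversal,
\[
\sup_{|t|\le T}\|u(t)\|_{H^s}\lesssim\ell^{7/2}\le C(R_0)\,T^{\frac{7\sigma}{49-24\sigma}+}.
\]

The parameters $N$ and $\ell$ depend on the solution only through $R_0$. Iterating \eqref{lip} finitely many times, we see that on smooth data in the ball of radius $R_0$ the solution map is Lipschitz from $H^s$ into $C([-T,T];H^s)$. It is also Lipschitz into $L^2(J\times[-T,T])$ for every bounded interval $J$. Since $H^\infty$ is dense, the map has a unique continuous extension, and the extension obeys the same bounds. The approximating smooth solutions converge in $L^2_{\rm loc}$, so their squares converge in $L^1_{\rm loc}$. Hence the limit solves \eqref{kawa} in the sense of distributions.
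\end{proof}

\section{A trilinear estimate and global well-posedness of the modified Kawahara equation}

In this section $0<\sigma\le\frac14$, and no normal form is needed. The next lemma is a version, uniform in $N$, of the trilinear estimate of \cite{CLMW}.

\begin{lemma}\label{tri}
We have $\|\partial_x(f_1f_2f_3)\|_{X^{-b'}_m}\lesssim\prod_{j=1}^3\|f_j\|_{X^{b'}_m}$.
\end{lemma}

\begin{proof}
Argue by duality on $\Gamma_4$, with $\la\xi_j\ra\sim K_j$ and $K_1\ge K_2\ge K_3$. Let $K=\max_{j\le4}K_j$. The function $|\xi|m(\xi)$ increases with $|\xi|$, and $K_4\lesssim K_1$. Hence
\[
\frac{|\xi_4|m_4}{m_1m_2m_3}\lesssim K_1(K_2K_3)^{1/4}\le K^{3/2}.
\]
If all $K_j$ are comparable, two applications of Lemma \ref{bil}(C) gain $K^{-3/2}$, and we sum over $K$ by Cauchy--Schwarz. Otherwise, pair the smallest frequency with the largest and use (B) with $\delta=K$. The other pair also contains a frequency of size $K$, so (C) applies to it. The total is $K^{3/2-2-3/4+}$, which is summable over all such blocks.
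\end{proof}

\begin{proof}[Proof of Theorem \ref{major2}]
Let $u$ be a smooth solution of \eqref{mK} with $\|u(0)\|_m\le r$, where $r$ is small. Repeat the continuity argument of Proposition \ref{step}, with $y=u$ and $F=\pm\partial_x(u^3)$, using Lemma \ref{tri}. It shows that $u$ agrees on $[0,1]$ with a function of $X^b_m$ norm $O(r)$. This function is Lipschitz in $u(0)$ with values in $X^b_m$. By Proposition \ref{lin}(iv) and $\sigma\le\frac14$, it is then also Lipschitz with values in $L^6_{x,t}$.

With $h(\xi)=\xi m(\xi)^2$ as before,
\[
\frac d{dt}\|u\|_m^2=\mp\frac i2\Lambda_4(H_4;u),\qquad H_4=\sum_{j=1}^4h(\xi_j).
\]
The symbol $H_4$ vanishes for $\xmax\le N$. Let $\xmax\sim K\gtrsim N$ and $\delta=\xmax-\xmin$. Then $|H_4|\lesssim\delta\,m(K)^2$. If $\delta\ge\xmax/4$, this holds because $h$ is odd and increasing. If $\delta<\xmax/4$, it follows by pairing frequencies of opposite sign and using $|h'|\lesssim m^2$. The two largest frequencies are comparable to $K$, so
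\[
\frac{|H_4|}{m_1m_2m_3m_4}\lesssim\frac\delta K\,K\Big(\frac KN\Big)^{1/2}.
\]
Lemma \ref{four} therefore gives
\[
\big|\|u(1)\|_m^2-\|u(0)\|_m^2\big|\lesssim\sum_{K\gtrsim N}K^{-3+}\Big(\frac KN\Big)^{1/2}\lesssim N^{-3+}.
\]

For \eqref{mkawa}, the bounds \eqref{scale} hold with $\ell^{-3/2}$ in place of $\ell^{-7/2}$. We take $\ell=C_1(R_0N^\sigma)^{2/(3-2\sigma)}$, so that $\|u_\ell(0)\|_m\le r/2$. The local estimate can then be iterated $cN^{3-C\ve}$ times. Since
\[
3-\frac{10\sigma}{3-2\sigma}=\frac{9-16\sigma}{3-2\sigma}\ge2,
\]
the time $|\beta|\ell^5T$ is reached with $N=C(R_0)T^{\frac{3-2\sigma}{9-16\sigma}+}$. Consequently
\[
\sup_{|t|\le T}\|u(t)\|_{H^s}\lesssim\ell^{3/2}\le C(R_0)\,T^{\frac{3\sigma}{9-16\sigma}+}.
\]
The extension to $H^s$ follows by density, as in the proof of Theorem \ref{major}. Convergence in $L^6_{\rm loc}$ allows us to pass to the limit in the cubic term.
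\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} I. Bejenaru and T. Tao, Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation, {\sl J. Funct. Anal.} {\bf 233} (2006), 228--259.

\bibitem{Bo} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations, {\sl Geom. Funct. Anal.} {\bf 3} (1993), 107--156, 209--262.

\bibitem{CG} W. Chen and Z. Guo, Global well-posedness and I-method for the fifth-order Korteweg--de Vries equation, {\sl J. Anal. Math.} {\bf 114} (2011), 121--156.

\bibitem{CLMW} W. Chen, J. Li, C. Miao and J. Wu, Low regularity solutions of two fifth-order KdV type equations, {\sl J. Anal. Math.} {\bf 107} (2009), 221--238.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Sharp global well-posedness for KdV and modified KdV on $\mathbb R$ and $\mathbb T$, {\sl J. Amer. Math. Soc.} {\bf 16} (2003), 705--749.

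\bibitem{CDT} S.-B. Cui, D.-G. Deng and S.-P. Tao, Global existence of solutions for the Cauchy problem of the Kawahara equation with $L^2$ initial data, {\sl Acta Math. Sin.} {\bf 22} (2006), 1457--1466.

\bibitem{K11} T. Kato, Local well-posedness for Kawahara equation, {\sl Adv. Differential Equations} {\bf 16} (2011), 257--287.

\bibitem{K13} T. Kato, Global well-posedness for the Kawahara equation with low regularity, {\sl Commun. Pure Appl. Anal.} {\bf 12} (2013), 1321--1339; arXiv:1202.6443.

\bibitem{Ka} T. Kawahara, Oscillatory solitary waves in dispersive media, {\sl J. Phys. Soc. Japan} {\bf 33} (1972), 260--264.

\bibitem{KPV91} C.E. Kenig, G. Ponce and L. Vega, Oscillatory integrals and regularity of dispersive equations, {\sl Indiana Univ. Math. J.} {\bf 40} (1991), 33--69.

\bibitem{Kw} C. Kwak, Well-posedness issues on the periodic modified Kawahara equation, {\sl Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 37} (2020), 373--416.

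\bibitem{Ok} M. Okamoto, Norm inflation for the generalized Boussinesq and Kawahara equations, {\sl Nonlinear Anal.} {\bf 157} (2017), 44--61.

\bibitem{Po} G. Ponce, Lax pairs and higher order models for water waves, {\sl J. Differential Equations} {\bf 102} (1993), 360--381.

\bibitem{Sh} J. Shatah, Normal forms and quadratic nonlinear Klein--Gordon equations, {\sl Comm. Pure Appl. Math.} {\bf 38} (1985), 685--696.

\bibitem{Tao01} T. Tao, Multilinear weighted convolution of $L^2$ functions, and applications to nonlinear dispersive equations, {\sl Amer. J. Math.} {\bf 123} (2001), 839--908.

\bibitem{Tao06} T. Tao, {\it Nonlinear Dispersive Equations: Local and Global Analysis}, CBMS Reg. Conf. Ser. Math. {\bf 106}, Amer. Math. Soc., Providence, RI, 2006.

\bibitem{WCD} H. Wang, S.-B. Cui and D.-G. Deng, Global existence of solutions for the Kawahara equation in Sobolev spaces of negative indices, {\sl Acta Math. Sin.} {\bf 23} (2007), 1435--1446.

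\bibitem{YL10} W. Yan and Y. Li, The Cauchy problem for Kawahara equation in Sobolev spaces with low regularity, {\sl Math. Methods Appl. Sci.} {\bf 33} (2010), 1647--1660.

\bibitem{YL12} W. Yan and Y. Li, Ill-posedness of modified Kawahara equation and Kaup--Kupershmidt equation, {\sl Acta Math. Sci. Ser. B} {\bf 32} (2012), 710--716.

\bibitem{YLY} W. Yan, Y. Li and X. Yang, The Cauchy problem for the modified Kawahara equation in Sobolev spaces with low regularity, {\sl Math. Comput. Modelling} {\bf 54} (2011), 1252--1261.

\end{thebibliography}
\end{document}
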